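\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\at}{\tilde{a}}

\begin{document}

\title{Condenser capacities and the comparison of energies on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
Suppose that conductors are added to an electrical network with $n$ vertices, and that no condenser capacity grows by more than a factor $\La>1$. We show that the Dirichlet energy grows by at most a factor $(\log n)^{\alpha+o(1)}$, where $\alpha=\frac2\pi\arctan\sqrt{\La-1}$, and that this exponent is optimal for every $\La$. For two unrelated networks with comparable capacities, the optimal factor is of order $\log n$. This holds for all $p$-energies with $1<p<\infty$, even when both networks are trees and the capacities agree within a factor $1+\eps$. In particular, condenser capacities known up to constants do not determine which functions on an infinite network have finite energy.}

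\medskip
\noindent{\small \emph{Key words and phrases}: Condenser capacity, conditional basis, Dirichlet form, effective conductance, graph Laplacian, Helson--Szeg\H{o} weight, isocapacitary inequality.}

\medskip
\noindent{\small \emph{Mathematics Subject Classification} (2020): Primary: 31C20; Secondary: 05C50, 31C15, 31C25, 42A50, 46B15.}

\section{Introduction}

Take a path with $n$ vertices and join its endpoints by one more edge. The size of each cut is at most doubled, but the energy of a linear function is multiplied by $n$. This change is detected by the capacity between the endpoints, which is also multiplied by $n$. We ask whether a large change in the energy can always be detected by some condenser.

A \emph{network} $G$ on a finite set $V$ assigns a conductance $G(e)\ge0$ to each edge $e$, i.e.\ to each two-point subset of $V$. The \emph{energy} of $u:V\to\R$ and the \emph{capacity} of a pair of disjoint sets $A,B\subset V$ are
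\begin{align*}
E_G(u)&=\sum_{e=\{x,y\}}G(e)|u(x)-u(y)|^2,\\
\capp_G(A,B)&=\min\{E_G(u): u=0\text{ on }A\text{ and }u=1\text{ on }B\}.
\end{align*}
Let $H$ be another network on $V$. If $E_H\le\La E_G$, then clearly
\begin{equation}\label{eq-cap}
\capp_H(A,B)\le\La\capp_G(A,B)\quad\text{for all disjoint }A,B\subset V.
\end{equation}

Our main result determines how far this implication can be reversed when $H$ is obtained from $G$ by adding conductors, i.e.\ when $G\le H$. The answer is governed by the exponent
\[
\alpha(\La)=\frac2\pi\arctan\sqrt{\La-1}.
\]

\begin{thm}\label{thm-main}
Let $\La>1$.
\begin{enumerate}
\item\label{m-a}
For every $\beta>\alpha(\La)$ there is $C=C(\La,\beta)$ with the following property. If $G$ and $H$ are networks on a set with $n\ge2$ points, $E_G\le E_H$ and \eqref{eq-cap} holds, then
\[
E_H(u)\le C(\log n)^\beta E_G(u)\quad\text{for all }u.
\]
\item\label{m-b}
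For every $\beta<\alpha(\La)$ and all sufficiently large $n$, there are connected networks $G\le H$ on a set with at most $n$ points such that \eqref{eq-cap} holds and
\[
E_H(u)\ge(\log n)^\beta E_G(u)>0\quad\text{for some }u.
\]
\end{enumerate}
\end{thm}

For instance, if all capacities are at most doubled, then the largest possible growth of the energy is $(\log n)^{1/2+o(1)}$. No restrictions are placed on the degrees or on the sizes of the conductances. It is essential that $A$ and $B$ are arbitrary sets. If $G$ consists of two complete graphs on $m$ vertices joined by a perfect matching, and $H$ is the complete graph on all $2m$ vertices, then all capacities between single points are comparable to $m$ in both networks, while the energies differ by a factor $m$.

Since $\alpha(\La)<1$, the next theorem shows that the assumption $E_G\le E_H$ cannot be omitted from Theorem~\ref{thm-main}\,\ref{m-a}. Here $E_{p,G}$ and $\capp_{p,G}$ are defined as above, with the exponent $2$ replaced by $p$.

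\begin{thm}\label{thm-general}
Let $1<p<\infty$.
\begin{enumerate}
\item\label{g-a}
If $G$ and $H$ are networks on a set with $n\ge2$ points and $\capp_{p,H}\le\La\capp_{p,G}$, then $E_{p,H}\le C_p\La(\log n)E_{p,G}$.
\item\label{g-b}
For every $\La>1$ there is $c=c(p,\La)>0$ such that, for all sufficiently large $n$, there are weighted trees $G$ and $H$ on a set with at most $n$ points satisfying
\[
\La^{-1}\capp_{p,G}\le\capp_{p,H}\le\La\capp_{p,G}
\]
and $E_{p,H}(u)\ge c(\log n)E_{p,G}(u)>0$ for some $u$.
\end{enumerate}
\end{thm}

For $p=1$ there is no loss at all, by the coarea formula. We do not know the analogue of $\alpha(\La)$ for $1<p\ne2$.

Joining a sequence of examples at one common vertex gives the following qualitative consequence. On countable sets, energies are allowed to be infinite and capacities are defined as infima.

\begin{cor}\label{cor-infinite}
For every $\La>1$ there are connected networks $G\le H$ on a countable set, with finite total conductance, such that \eqref{eq-cap} holds but $E_G(u)<\infty=E_H(u)$ for some $u$.
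\end{cor}

Inequalities of the form $E_H\le KE_G$ underlie the comparison theory of Markov chains, see Diaconis--Saloff-Coste~\cite{DSC}, and spectral sparsification, see Spielman--Teng~\cite{ST}. When $E_H$ is replaced by the square of a weighted $L^2$ norm, a classical theorem of Maz$'$ya~\cite[Chapter~2]{MazBook} says that capacities give the best constant within a factor $4$. For the spectral gap of a network, estimates by condenser capacities within absolute factors are due to Schild~\cite{Schild} and Miller--Walkington--Wang~\cite{MWW}, see also Hua--M\"unch--Wang~\cite{HMW}. For two networks, Koutis--Miller--Peng~\cite{KMP} estimated $K$ in terms of cuts, with a loss depending on the Cheeger constant of $G$.

In the continuous setting, Maz$'$ya~\cite[Theorem~4]{Maz} used condensers to characterize the measures $\mu$ for which
\[
\biggl(\int_\Omega\int_\Omega|u(x)-u(y)|^q\,d\mu(x,y)\biggr)^{1/q}\le C\|\nabla u\|_{L^p(\Omega)},\quad\text{where }q>p>1.
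\]
In the borderline case $q=p$, which is the one corresponding to our problem, he obtained a sufficient condition. Comparisons between the capacities of a space and those of a larger space also arise in connection with Sobolev extensions, see Koskela~\cite{Koskela}. These works leave open whether capacities compare two arbitrary energies within a bounded factor. Theorems~\ref{thm-main} and~\ref{thm-general} show that they do not, and identify the loss.

The exponent $\alpha(\La)$ comes from Hilbert space geometry. We group the edges according to the size of the increments of $u$, and show that the associated functionals behave like a basic sequence with basis constant $\sqrt\La$. Power-type estimates for such sequences go back to McCarthy--Schwartz~\cite{MS} and Gurari\u{\i}--Gurari\u{\i}~\cite{GG}, see also Nikolski~\cite{Nik}. Garrig\'os--Wojtaszczyk~\cite{GW} obtained a power of a logarithm, less than one, from a similar dyadic grouping for quasi-greedy bases. To reach the exact exponent we use the method of Helson--Szeg\H{o}~\cite{HS}.

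Section~\ref{sect-prel} fixes the notation, and Theorem~\ref{thm-general} is proved in Section~\ref{sect-general}. The upper bound in Theorem~\ref{thm-main} is obtained in Section~\ref{sect-upper}. For the lower bound, we construct a system of vectors in Section~\ref{sect-vectors} and turn it into a pair of networks in Section~\ref{sect-lower}, which ends with the proof of Corollary~\ref{cor-infinite}.

\section{Preliminaries}\label{sect-prel}

We orient each edge $e=\{x,y\}$ arbitrarily and write $du(e)=u(y)-u(x)$. The variable $e$ is usually suppressed in sums, so that $E_{p,G}(u)=\sum G|du|^p$. A network is \emph{connected}, or a \emph{weighted tree}, if the graph formed by its edges of positive conductance is connected, or a tree, respectively.

The \emph{truncation} of $u$ to an interval $[s,t]$ is $\min\{\max\{u,s\},t\}$. If $u_m$ are the truncations of $u$ to intervals with pairwise disjoint interiors, then on every edge
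\begin{equation}\label{eq-trunc}
\sum_m|du_m|\le|du|,\quad\text{and hence}\quad\sum_mE_{p,G}(u_m)\le E_{p,G}(u).
\end{equation}
In particular, each capacity has a minimizer with values in $[0,1]$, which we call a \emph{capacitary potential}. If $A$ or $B$ is empty, then the capacity is zero. If $\tilde u$ is the truncation of $u$ to $[s,t]$, where $s<t$, then
\begin{equation}\label{eq-level}
\capp_{p,G}(\{u\le s\},\{u\ge t\})\le(t-s)^{-p}E_{p,G}(\tilde u).
\end{equation}

The Euclidean norm of a vector $a$ is $|a|$, and the cardinality of a set $A$ is $\#A$. We denote the Hardy space of the unit disc by $\mathcal H^2$. The notation $a\lesssim b$, or $a=O(b)$, stands for an estimate with a constant which may depend on fixed parameters such as $\La$, $\beta$ and $\eps$, but never on the networks, their size, or the functions and sets involved.

\section{Arbitrary pairs of networks}\label{sect-general}

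In this section $1<p<\infty$. We begin with a weak type estimate, based on Maz$'$ya's truncation method.

\begin{lem}\label{lem-weak}
Assume that $\capp_{p,H}\le\La\capp_{p,G}$. Then for all $u$ and $\de>0$,
\[
\de^{p-1}\sum_{|du|\ge\de}H|du|\le3\cdot2^{p-1}\La E_{p,G}(u).
\]
\end{lem}

\begin{proof}
For $m\in\Z$, let $A_m=\{u\le m\de/2\}$ and $B_m=\{u\ge(m+1)\de/2\}$. An edge with $t:=2|du|/\de\ge2$ joins $A_m$ to $B_m$ for at least $\lfloor t\rfloor-1\ge t/3$ values of $m$. The total $H$-conductance of the edges joining $A_m$ to $B_m$ is at most $\capp_{p,H}(A_m,B_m)$. Hence, by \eqref{eq-level} and \eqref{eq-trunc},
\[
\frac2{3\de}\sum_{|du|\ge\de}H|du|\le\La\sum_m\capp_{p,G}(A_m,B_m)\le\La\Bigl(\frac2\de\Bigr)^pE_{p,G}(u).\qedhere
\]
\end{proof}

The increments of a function may occupy many more than $\log n$ dyadic scales. The next lemma shows that only about $\log n$ consecutive scales need to be considered at a time.

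\begin{lem}\label{lem-scales}
Let $n=\#V\ge2$ and $N=\lceil\log_2 2n\rceil$. Assume that
\begin{equation}\label{eq-window}
\sum_{\de\le|du|<2^N\de}H|du|^p\le KE_{p,G}(u)\quad\text{for all }u\text{ and }\de>0.
\end{equation}
Then $E_{p,H}\le3\cdot2^pKE_{p,G}$.
\end{lem}

\begin{proof}
Fix $u$, and call the intervals between its consecutive values \emph{gaps}. For $b\in\Z$, let $u_b$ be the sum of the truncations of $u$ to those gaps whose lengths belong to $[\frac12n^{b-1},n^{b+1})$. Each gap is used for at most three values of $b$, since $2n^2\le n^3$. Thus $|du_b|\le|du|$ and $\sum_b|du_b|\le3|du|$, so that
\[
\sum_bE_{p,G}(u_b)\le3E_{p,G}(u).
\]

Consider an edge with $n^b\le|du|<n^{b+1}$. All the gaps that it spans are shorter than $n^{b+1}$, and those shorter than $\frac12n^{b-1}$ have total length at most $\frac12n^b$. Therefore
\[
\tfrac12n^b\le\tfrac12|du|\le|du_b|<n^{b+1}.
\]
Apply \eqref{eq-window} to $u_b$ with $\de=\frac12n^b$ and sum over $b$.
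\end{proof}

The maximal function argument in the following proof is a discrete version of one used by Nguyen~\cite{Nguyen}.

\begin{proof}[Proof of Theorem~\ref{thm-general}]
\ref{g-a} By Lemma~\ref{lem-weak}, each of the $N$ dyadic scales in \eqref{eq-window} contributes at most $3\cdot4^{p-1}\La E_{p,G}(u)$. Now use Lemma~\ref{lem-scales}.

\ref{g-b} Let $N\ge1$, $L=2^{N+1}$ and $\eta>0$. Both trees contain the path $0,1,\dots,L$ with unit conductances. The remaining vertices are leaves $(y,l)$, where $1\le l\le N$ and $0\le y\le L-2^l$. The leaf $(y,l)$ is attached to $y$ in $G$ and to $y+2^l$ in $H$, in both cases with conductance $\eta2^{-lp}$. The function given by $u(y)=u(y,l)=y$ satisfies
\[
E_{p,G}(u)=L\quad\text{and}\quad E_{p,H}(u)\ge\tfrac12\eta NL.
\]
As there are at most $(N+1)(L+1)$ vertices, we can take $N$ comparable to $\log n$. The map $y\mapsto L-y$, $(y,l)\mapsto(L-2^l-y,l)$ interchanges $G$ and $H$. It thus suffices to prove that $\capp_{p,H}\le\La\capp_{p,G}$ for some $\eta=\eta(p,\La)$.

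Let now $u$ be a capacitary potential for $\capp_{p,G}(A,B)$. Fix $0<\sigma<\frac12$, and let $\varphi$ be $0$ on $[0,\sigma]$, $1$ on $[1-\sigma,1]$ and affine in between. Define $v=\varphi\circ u$ on the path and $v=u$ at the leaves in $A\cup B$. At every other leaf, let $v$ take the same value as at its neighbour in $H$. Then $v=0$ on $A$ and $v=1$ on $B$, and $|dv|\le|du|/(1-2\sigma)$ along the path.

Call a leaf $(y,l)$ \emph{bad} if $|u(y+2^l)-u(y)|>\sigma$. If $(y,l)\in A\cup B$ is not bad, then the definition of $\varphi$ gives
\[
|v(y,l)-v(y+2^l)|\le\frac{|u(y,l)-u(y)|}{1-2\sigma}.
\]
A bad leaf contributes at most $\eta2^{-lp}$ to $E_{p,H}(v)$. Let $f(y)=|u(y+1)-u(y)|$ for $0\le y<L$, extended by zero, and let $f^*(y)=\sup_{k\ge1}k^{-1}\sum_{i=0}^{k-1}f(y+i)$. If $(y,l)$ is bad, then $2^{-l}<f^*(y)/\sigma$. Summing a geometric series and using the Hardy--Littlewood maximal theorem on $\ell^p(\Z)$, we get
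\[
\sum_{(y,l)\text{ bad}}2^{-lp}\le2\sigma^{-p}\sum_yf^*(y)^p\le C_p\sigma^{-p}E_{p,G}(u).
\]
Altogether, $E_{p,H}(v)\le((1-2\sigma)^{-p}+C_p\eta\sigma^{-p})E_{p,G}(u)$. The factor is at most $\La$ if first $\sigma$ and then $\eta$ are chosen small.
\end{proof}

\section{The upper bound in Theorem~\ref{thm-main}}\label{sect-upper}

For the rest of the paper $p=2$. We first deduce the required estimate for bases in Euclidean spaces. Let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and let $P_j$ be the projection onto the first $j$ coordinates, with $P_j=0$ for $j\le0$ and $P_j=P_N$ for $j\ge N$.

\begin{lem}\label{lem-basis}
Let $\La>1$ and let $Q$ be a positive definite quadratic form on $\R^N$, $N\ge2$, such that $Q(P_ja)\le\La Q(a)$ for all $a$ and $j$. Then
\[
Q(a)\le C(\La)N^{\alpha(\La)}\sum_{k=1}^Na_k^2Q(e_k)\quad\text{for all }a\in\R^N.
\]
\end{lem}

\begin{proof}
Write $\alpha=\alpha(\La)$ and $\rho=\sqrt{1-1/\La}=\sin\frac12\pi\alpha$. The Hermitian extension $Q(a+ib)=Q(a)+Q(b)$ satisfies the same assumption as $Q$. Fix $a\ne0$ and let
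\[
w(t)=Q\bigl((a_ke^{ikt})_{k=1}^N\bigr).
\]
This is a positive trigonometric polynomial of degree less than $N$. Moreover, $w(0)=Q(a)$ and $\int w=\sum_ka_k^2Q(e_k)$, where the integrals are taken with respect to the normalized measure on the unit circle.

For a trigonometric polynomial $f=\sum_mf_me^{imt}$, Parseval's formula gives
\[
\|f\|_w^2:=\int|f|^2w=\sum_{s\in\Z}Q(b_s),\quad\text{where }b_s=(f_{s-k}a_k)_{k=1}^N.
\]
Deleting the negative frequencies of $f$ replaces $b_s$ by $P_sb_s$. By density, it follows that
$\|f\|_w^2\le\La\|f+c\bar g\|_w^2$ for all complex $c$ and all $f,g\in\mathcal H^2$ with $g(0)=0$. Minimizing over $c$ yields
\begin{equation}\label{eq-angle}
\biggl|\int fgw\biggr|\le\rho\|f\|_w\|g\|_w.
\end{equation}

Let $w$ attain its maximum at $t_0$, and put
\[
\Phi(z)=(1-re^{-it_0}z)^{\alpha-1},\quad\text{where }r=1-1/N.
\]
By the inner-outer factorization, $\Phi-1=fg$ with $f,g\in\mathcal H^2$, $g(0)=0$ and $|f|^2=|g|^2=|\Phi-1|$ on the circle. Thus \eqref{eq-angle} shows that $|\int(\Phi-1)w|\le\rho\int|\Phi-1|w$, and so
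\begin{equation}\label{eq-Phi}
\int(\re\Phi-\rho|\Phi|)w\le2\int w.
\end{equation}
The integrand is nonnegative, because $|\arg\Phi|\le\frac12\pi(1-\alpha)$ and $\cos\frac12\pi(1-\alpha)=\rho$. If $|t-t_0|\le1/2N$, then $1-re^{i(t-t_0)}$ has modulus at most $2/N$ and argument in $[-\frac14\pi,\frac14\pi]$, and hence $\re\Phi-\rho|\Phi|\gtrsim N^{1-\alpha}$. By Bernstein's inequality, $w\ge\frac12w(t_0)$ on the same arc. We conclude from \eqref{eq-Phi} that $w(0)\le w(t_0)\lesssim N^\alpha\int w$.
\end{proof}

The following approximation lemma is the only place where the assumption $E_G\le E_H$ is used.

\begin{lem}\label{lem-approx}
Assume that $E_G\le E_H$ and that \eqref{eq-cap} holds with $\La>1$. Let $\eps,\tau>0$ and $E_G(w)\le1$. Then there are a function $w'$ and a set $\Sigma$ of edges such that
\[
|w'-w|\le\tau,\quad E_G(w')\le\La+\eps\quad\text{and}\quad
\sum_{e\in\Sigma}H|dw'|^2+\tau\sum_{e\notin\Sigma}H|dw'|\le C(\La,\eps).
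\]
\end{lem}

\begin{proof}
Let $0<\eta<\frac12$, to be chosen depending only on $\La$ and $\eps$. Given $\de>0$, call an edge \emph{short} if $|dw|<\eta\de$, \emph{long} if $|dw|\ge\de/\eta$, and \emph{medium} otherwise. The values $\de=\eta^{2s}\tau$, with integers $0\le s\le\eta^{-3}$, give pairwise disjoint sets of medium edges. We can therefore fix one of these values so that the medium edges contribute at most $\eta^3$ to $E_G(w)$. Let $\xi\le1$ be the contribution from the long edges, and let $\Sigma$ be the set of short edges.

For $m\in\Z$, let $w_m$ be the truncation of $w$ to $I_m=[m\de,(m+1-\eta)\de]$, and let $v_m$ be a capacitary potential for
\[
\capp_H(\{w\le m\de\},\{w\ge(m+1-\eta)\de\}).
\]
By \eqref{eq-trunc}, $\sum_m|dw_m|^2\le\min\{|dw|^2,\de|dw|\}$, which is at most $\eta|dw|^2$ on the long edges. Hence \eqref{eq-cap} and \eqref{eq-level} give
\begin{equation}\label{eq-vm}
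\de^2\sum_mE_G(v_m)\le\de^2\sum_mE_H(v_m)\le\frac{\La}{(1-\eta)^2}\sum_mE_G(w_m)\le\frac{\La(1-\xi+\eta)}{(1-\eta)^2}.
\end{equation}
Define
\[
w'=\de\sum_{m\ge0}v_m+\de\sum_{m<0}(v_m-1).
\]
If $m\de\le w(x)<(m+1)\de$, then $w'(x)=\de(m+v_m(x))$. Thus $|w'-w|\le\de\le\tau$.

Since the intervals $I_m$ are at distance at least $\eta\de$ from each other, on a short edge we have $dv_m\ne0$ for at most one $m$. Consequently, both $\sum_\Sigma G|dw'|^2$ and $\sum_\Sigma H|dw'|^2$ are bounded by the right-hand side of \eqref{eq-vm}. On the remaining edges, $|dw'|\le|dw|+2\de\le3|dw|/\eta$, and on the long ones $|dw'|\le(1+2\eta)|dw|$. It follows that
\[
E_G(w')\le\frac{\La(1-\xi+\eta)}{(1-\eta)^2}+9\eta+(1+2\eta)^2\xi\le\La+\eps
\]
if $\eta$ is small enough. Finally, by Lemma~\ref{lem-weak},
\[
\tau\sum_{e\notin\Sigma}H|dw'|\le\frac{3\tau}\eta\sum_{|dw|\ge\eta\de}H|dw|\le\frac{18\La\tau}{\eta^2\de},
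\]
and $\tau/\de$ is bounded in terms of $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\ref{m-a}]
Choose $\eps>0$ so that $\La':=(1+\eps)(\La+\eps)$ satisfies $\alpha(\La')<\beta$. By Lemma~\ref{lem-scales}, it is enough to prove \eqref{eq-window} with $K\lesssim N^{\alpha(\La')}\log N$. If $E_G(u)=0$, then $E_H(u)=0$ by Lemma~\ref{lem-weak}, so we may assume that $E_G(u)=1$. For $1\le k\le N$, let
\[
\de_k=2^{N-k}\de,\quad F_k=\{e:\de_k\le|du(e)|<2\de_k\}\quad\text{and}\quad J_k=\sum_{F_k}H|du|^2.
\]
Lemma~\ref{lem-weak} shows that $J_k\le12\La$. The indices with $J_k<1/N$ contribute at most $1$ to $\sum_kJ_k$. The other indices can be divided into $O(\log N)$ classes $\K$, for each of which there is $\vartheta>0$ such that $\vartheta\le J_k<2\vartheta$ when $k\in\K$. It thus suffices to show, for one such class, that
\begin{equation}\label{eq-goal}
\vartheta\,\#\K\lesssim N^{\alpha(\La')}.
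\end{equation}

Put $\varphi=du/\sqrt\vartheta$ and $\tau_k=\de_k/\sqrt\vartheta$. For $k\in\K$ we have
\begin{equation}\label{eq-phi}
\tau_k\le|\varphi|<2\tau_k\text{ on }F_k,\quad\sum_{F_k}H\varphi^2\le2\quad\text{and}\quad\sum_{F_k}H|\varphi|\le\frac2{\tau_k}.
\end{equation}
Define linear functionals by
\[
\la_k(w)=\sum_{F_k}H\varphi\,dw\quad\text{if }k\in\K,
\]
and $\la_k=0$ otherwise. Note that $\la_k(u)\ge\sqrt\vartheta$ for $k\in\K$.

Let $E_G(w)\le1$ and $1\le j\le N$, and take $w'$ and $\Sigma$ from Lemma~\ref{lem-approx} with $\tau=\tau_j$. By \eqref{eq-phi}, for every $k$,
\begin{align*}
|\la_k(w-w')|&\le\frac{4\tau_j}{\tau_k}=4\cdot2^{k-j},\\
|\la_k(w')|&\le\biggl(2\sum_{F_k\cap\Sigma}H|dw'|^2\biggr)^{1/2}+2\cdot2^{j-k}\tau_j\sum_{e\notin\Sigma}H|dw'|.
\end{align*}
As the sets $F_k$ are pairwise disjoint, this yields
\begin{equation}\label{eq-past-future}
\sum_{k\le j}|\la_k(w-w')|^2+\sum_{k\ge j}|\la_k(w')|^2\le C_0^2,\quad\text{where }C_0=C_0(\La,\eps).
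\end{equation}
The two terms with $k=j$ show that $|\la_j(w)|\le2C_0$. Hence each $\la_j$ is a functional of norm at most $2C_0$ on the Hilbert space obtained from $(\R^V,E_G)$ by factoring out the functions with zero energy. For $a\in\R^N$, let $\|a\|_*$ be the norm of the functional $\sum_ka_k\la_k$. Then $\|a\|_*^2$ is a quadratic form in $a$. From the identity
\[
\sum_{k\le j}a_k\la_k(w)=\sum_{k=1}^Na_k\la_k(w')+\sum_{k\le j}a_k\la_k(w-w')-\sum_{k>j}a_k\la_k(w'),
\]
together with \eqref{eq-past-future} and $E_G(w')\le\La+\eps$, we obtain
\[
\|P_ja\|_*\le\sqrt{\La+\eps}\,\|a\|_*+C_0|a|,\quad\text{and so}\quad
\|P_ja\|_*^2\le\La'\|a\|_*^2+(1+1/\eps)C_0^2|a|^2.
\]
Let $D=(1+1/\eps)C_0^2/(\La'-1)$ and $Q(a)=\|a\|_*^2+D|a|^2$. Then $Q(P_ja)\le\La'Q(a)$ and $Q(e_k)\lesssim1$. Lemma~\ref{lem-basis}, applied to the characteristic vector $a$ of $\K$, now gives
\[
\vartheta(\#\K)^2\le\biggl(\sum_{k\in\K}\la_k(u)\biggr)^2\le Q(a)\lesssim N^{\alpha(\La')}\#\K,
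\]
which is \eqref{eq-goal}.
\end{proof}

\section{A hierarchical system of vectors}\label{sect-vectors}

Throughout this section $0<\ga<\frac12$. Write
\[
(1-z)^{-\ga}=\sum_{k\ge0}t_kz^k\quad\text{and}\quad(1-z)^{\ga-1}=\sum_{k\ge0}x_kz^k.
\]
Then $t_0=1$, $0<t_k\lesssim(k+1)^{\ga-1}$ and $0<x_k\lesssim(k+1)^{-\ga}$. In particular, $\sum_kt_k^2<\infty$. Let $T:\R^M\to\R^M$ be the discrete fractional integral
\[
(Tg)_l=\sum_{k=1}^lt_{l-k}g_k.
\]

The following lemma restates the known bound for the Riesz projection with a power weight, cf.\ Helson--Szeg\H{o}~\cite{HS} and Gohberg--Krupnik~\cite{GK}. These are the weights in Babenko's conditional bases~\cite{Bab}. We include the short proof.

\begin{lem}\label{lem-Toeplitz}
Let $1\le m\le M$, and let $g\in\R^M$ be supported in $[1,m]$. There is a vector $A_mg$, supported in $(m,M]$ and depending linearly on $g$, such that
\[
(T(g+A_mg))_l=0\text{ for }l>m\quad\text{and}\quad|A_mg|\le|g|\tan\pi\ga.
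\]
\end{lem}

\begin{proof}
Identify $g$ with $\sum_kg_kz^k$ and write $(1-z)^{-\ga}g=f_1+f_2$, where $f_1$ is a polynomial of degree at most $m$ and $f_2\in z^{m+1}\mathcal H^2$. Put $c=-(1-z)^\ga f_2\in z^{m+1}\mathcal H^2$, so that $g+c=(1-z)^\ga f_1$. Let $A_mg$ consist of the Taylor coefficients of $c$ up to order $M$. Then the first assertion holds.

On the unit circle, let $w=|1-z|^{2\ga}$ and $\Psi=(1-z)^{2\ga}\cos\pi\ga$. Since $|\arg\Psi|\le\pi\ga$, we have $|w-\Psi|\le w\sin\pi\ga$. Moreover, $\int f_2\bar f_1\Psi=0$ and $c$ is orthogonal to $g$. Hence, with norms in $L^2$,
\[
\|c\|^2=\langle c,g+c\rangle=-\int f_2\bar f_1(w-\Psi)\le\|c\|\,\|g+c\|\sin\pi\ga.
\]
As $\|g+c\|^2=|g|^2+\|c\|^2$, this gives $\|c\|\le|g|\tan\pi\ga$.
\end{proof}

In Section~\ref{sect-lower} we shall associate networks with a matrix, and the logarithm of the number of vertices will be roughly the number of its nonzero entries. The matrix $T$ has too many of them. We therefore arrange copies of $T$ along a tree, in the spirit of Olevski\u{\i}'s construction of conditional bases~\cite{Ol}.

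\begin{prop}\label{prop-vectors}
Let $0<\beta<2\ga$ and $\kappa>\tan\pi\ga$. Then there is an integer $M\ge2$ such that the following holds for $N=M^h$, $h=1,2,\dots$, with implicit constants independent of $h$. There are a set $\I$, integers $1\le b_i\le b_i'\le N$ for $i\in\I$, and vectors $a_l=(a_{l,i})_{i\in\I}$ with nonnegative entries, $1\le l\le N$, with these properties\/\textup:
\begin{enumerate}
\item\label{v-a}
$\#\I\le2N$, $\sum_i(b_i'-b_i+1)\le MhN$, and $a_{l,i}=0$ unless $b_i\le l\le b_i'$.
\item\label{v-b}
$|a_l|\lesssim1$ for all $l$, and $\sum_la_{l,i_0}^2\gtrsim N^\beta$ for some $i_0\in\I$.
\item\label{v-c}
Let $\Pi_j$ be the projection of $\R^\I$ onto the coordinates with $b_i\le j$. For each $1\le j\le N$ there is a linear map $Z_j:\R^\I\to\R^\I$ of norm at most $\kappa$ such that $\Pi_jZ_j=0$ and
\[
a_l\cdot(\Pi_jg+Z_jg)=0\quad\text{for all }g\in\R^\I\text{ and }l>j.
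\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta=M^{(\beta-1)/2}$, with $M$ so large that $\theta\le\frac12$. Identify $\{1,\dots,N\}$ with the words $l=(l_1,\dots,l_h)$ in the alphabet $\{1,\dots,M\}$, ordered lexicographically. Let $\I$ consist of all words of length $1,\dots,h$. For $i=(i_1,\dots,i_s)$, let $b_i$ be the first word of length $h$ beginning with $i$, and let $b_i'$ be the last one beginning with $(i_1,\dots,i_{s-1})$. Define $a_l$ by
\begin{equation}\label{eq-al}
a_l\cdot g=\sum_{r=1}^h\theta^{h-r}\sum_{k=1}^{l_r}t_{l_r-k}\,g_{(l_1,\dots,l_{r-1},k)}.
\end{equation}
There are $M^s$ words $i$ of length $s$, and they satisfy $b_i'-b_i+1\le M^{h-s+1}$. This proves \ref{v-a}. Next, $|a_l|^2\le2\sum_kt_k^2$. For $i_0=(1)$, the words with $l_1=1$ give
\[
\sum_la_{l,i_0}^2\ge(M\theta^2)^{h-1}=M^{-\beta}N^\beta,
\]
which proves \ref{v-b}.

To obtain \ref{v-c}, define $x^{(m)}\in\R^M$ by $x^{(m)}_k=x_{k-m-1}$ for $k>m$ and $x^{(m)}_k=0$ otherwise. Then $(Tx^{(m)})_k=1$ for $k>m$, and $|x^{(m)}|\le C_\ga M^{1/2-\ga}$. Fix $j=(j_1,\dots,j_h)$ and $g$. For $1\le s\le h$, let $g^s\in\R^M$ have the entries $g_{(j_1,\dots,j_{s-1},k)}$ for $k\le j_s$, and $0$ for $k>j_s$. Put
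\[
\sigma_s=\sum_{r<s}\theta^{s-r}(Tg^r)_{j_r}\quad\text{and}\quad c^s=A_{j_s}g^s-\sigma_sx^{(j_s)}.
\]
Let $Z_jg$ have the entry $c^s_k$ at $(j_1,\dots,j_{s-1},k)$, for $1\le s\le h$ and $k>j_s$, and let all its other entries be zero. Clearly, $\Pi_jZ_j=0$.

Let $l>j$ and let $s$ be the first position where $l$ and $j$ differ, so that $l_s>j_s$. Insert $\Pi_jg+Z_jg$ into \eqref{eq-al}. The terms with $r<s$ add up to $\theta^{h-s}\sigma_s$. The term with $r=s$ is
\[
\theta^{h-s}(T(g^s+c^s))_{l_s}=-\theta^{h-s}\sigma_s.
\]
The terms with $r>s$ only involve coordinates at which both $\Pi_jg$ and $Z_jg$ vanish. Thus the sum is zero.

Finally, $|(Tg^r)_{j_r}|\le C_\ga|g^r|$, and so $(\sum_s\sigma_s^2)^{1/2}\le2C_\ga\theta|g|$ by Young's inequality. Together with Lemma~\ref{lem-Toeplitz}, this shows that
\[
|Z_jg|\le(\tan\pi\ga+2C_\ga^2M^{\beta/2-\ga})|g|\le\kappa|g|,
\]
provided that $M$ is large enough.
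\end{proof}

\section{Networks on boxes and the lower bound in Theorem~\ref{thm-main}}\label{sect-lower}

Fix $\La>1$ and $0<\beta<\alpha(\La)$. Choose $\ga$ and $\kappa$, and then a positive integer $S$, so that
\begin{equation}\label{eq-param}
\beta<2\ga<\alpha(\La),\quad\kappa>\tan\pi\ga\quad\text{and}\quad1+\kappa^2(1+2/\sqrt S)<\La.
\end{equation}
We use the notation from Proposition~\ref{prop-vectors}, with $N=M^h$ large. Let
\[
R=N^5,\quad\de_l=R^{-(S+2)l},\quad L_i=R\de_{b_i}\quad\text{and}\quad m_i=\de_{b_i'}/R.
\]
The vertex set is the box
\[
V=\prod_{i\in\I}\{0,m_i,2m_i,\dots,L_i\}\subset\R^\I.
\]
As $L_i/m_i=R^{2+(S+2)(b_i'-b_i)}$, Proposition~\ref{prop-vectors}\,\ref{v-a} shows that
\begin{equation}\label{eq-size}
\log\#V\lesssim N(\log N)^2.
\end{equation}

The network $G$ consists of the edges $\{y,y+m_ie_i\}$, with conductance $m_i^{-2}$. Let $\partial_if(y)=(f(y+m_ie_i)-f(y))/m_i$ if $y_i<L_i$, and $\partial_if(y)=0$ if $y_i=L_i$. Put
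\[
\nabla=(\partial_i)_{i\in\I},\quad\Delta_i=\partial_i^*\partial_i\quad\text{and}\quad\Delta=\sum_i\Delta_i.
\]
The operators $\Delta_i$ are nonnegative and commute. All norms are taken with respect to the counting measure on the set where the function is defined, vectors are measured by their Euclidean length, and $\|\cdot\|=\|\cdot\|_2$. Thus $E_G(f)=\|\nabla f\|^2=\langle\Delta f,f\rangle$.

Let $\at_l$ be obtained by rounding the entries of $a_l$ down to multiples of $1/R$. Then $\de_l\at_{l,i}\in m_i\Z$ for all $i$, since $a_{l,i}=0$ for $l>b_i'$. On the set $V_l=\{y\in V:y+\de_l\at_l\in V\}$, define
\[
D_lf(y)=\frac{f(y+\de_l\at_l)-f(y)}{\de_l}.
\]
The network $H$ is obtained from $G$ by adding the conductance $\omega\de_l^{-2}$ between $y$ and $y+\de_l\at_l$, for all $l$ and $y\in V_l$. Here $\omega>0$ is a small constant to be chosen. In other words,
\[
E_H(f)=\|\nabla f\|^2+\omega\sum_{l=1}^N\|D_lf\|^2.
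\]

We collect the elementary estimates that will be needed. Let $W_r=e^{-r^2\Delta}$ for $r\ge0$.

\begin{lem}\label{lem-box}
For all $f:V\to\R$, $i\in\I$, $1\le l\le N$ and $r>0$,
\begin{gather}
\sum_i\|\nabla\partial_if\|^2\le\|\Delta f\|^2,\qquad\|\partial_if\|\lesssim L_i\|\Delta f\|,\label{eq-second}\\
\|D_lf\|\lesssim\|\nabla f\|,\qquad\|D_lf-\at_l\cdot\nabla f\|\lesssim\de_l\|\Delta f\|,\label{eq-Dl}\\
\|\nabla W_rf\|_q\lesssim\frac Nr\|f\|_q\quad\text{for }q=1\text{ and }q=\infty.\label{eq-heat}
\end{gather}
\end{lem}

\begin{proof}
If $k\ne i$, then $\|\partial_k\partial_if\|^2=\langle\Delta_k\Delta_if,f\rangle$. Also, $\partial_i\partial_if(y)=-\Delta_if(y+m_ie_i)$ when $y_i<L_i$, so that $\|\partial_i\partial_if\|\le\|\Delta_if\|$. Summing gives the first part of \eqref{eq-second}. The second part holds because the positive eigenvalues of $\Delta_i$ are $\gtrsim L_i^{-2}$.

Let $z\in\prod_im_i\Z$ have nonnegative entries. If $y,y+z\in V$, we can go from $y$ to $y+z$ within $V$ by increasing one coordinate after the other. This expresses $f(y+z)-f(y)$ as $\sum_iz_if_i(y)$, where $f_i(y)$ is an average of values $\partial_if(y+z')$, over vectors $0\le z'\le z$ which do not depend on $y$. Hence $\|f(\cdot+z)-f\|\le|z|\,\|\nabla f\|$. Applying this also to $\partial_if$ and $z'$ gives
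\[
\|f(\cdot+z)-f-z\cdot\nabla f\|\le\sum_iz_i|z|\,\|\nabla\partial_if\|\le|z|^2\|\Delta f\|.
\]
With $z=\de_l\at_l$ we obtain \eqref{eq-Dl}.

Each factor of $W_r=\prod_ie^{-r^2\Delta_i}$ is a contraction on $\ell^1$ and on $\ell^\infty$. After even reflection and periodic extension in $y_i$, the $i$th factor is convolution with the heat kernel $p_s$ of $\Z$ at time $s=(r/m_i)^2$. This kernel is symmetric and unimodal, and so
\[
\sum_{k\in\Z}|p_s(k+1)-p_s(k)|=2p_s(0)\lesssim m_i/r.
\]
Thus $\|\partial_iW_rf\|_q\lesssim\|f\|_q/r$, and \eqref{eq-heat} follows since $\#\I\le2N$.
\end{proof}

\begin{prop}\label{prop-cap}
There is $\omega>0$, independent of $N$, such that \eqref{eq-cap} holds for all sufficiently large $N=M^h$.
\end{prop}

The proof splits a capacitary potential into frequency bands. To each band we add a corrector, as in homogenization, which is uniformly small and almost cancels the increments along all the finer added edges.

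\begin{proof}
Let $u$ be a capacitary potential for $\capp_G(A,B)$ and let $X=\|\nabla u\|$, so that $X^2=\capp_G(A,B)$. The function $\Delta u$ vanishes outside $A\cup B$, is nonnegative on $B$ and nonpositive on $A$, and has sum zero. Its sum over $B$ is $\langle\Delta u,u\rangle=X^2$. Hence
\begin{equation}\label{eq-charge}
\|u\|_\infty\le1\quad\text{and}\quad\|\Delta u\|_1=2X^2.
\end{equation}
Since $(W_a-W_b)u=\int_a^b2rW_r\Delta u\,dr$, it follows from \eqref{eq-heat} that
\begin{equation}\label{eq-L1}
\|\nabla(W_a-W_b)u\|_1\lesssim NbX^2\quad\text{for }0\le a\le b<\infty.
\end{equation}

\emph{Step}~1. \emph{The decomposition.}
Let $W_\infty=0$. For any family of intervals $[a,b]\subset[0,\infty]$ with pairwise disjoint interiors, the functions $e^{-a^2\la}-e^{-b^2\la}$ of $\la>0$ are nonnegative and have sum at most $1$. The spectral theorem thus gives
\begin{equation}\label{eq-orth}
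\sum_{[a,b]}\|\nabla(W_a-W_b)u\|^2\le X^2.
\end{equation}
Apply this to the intervals $[\de_jR^{-s-1},\de_jR^{-s}]$ with $1\le j<N$ and $1\le s\le S$. We find $s$ such that, with
\[
r_j=\de_jR^{-s}\quad\text{and}\quad w_j=(W_{r_j/R}-W_{r_j})u,\quad1\le j<N,
\]
we have
\begin{equation}\label{eq-band}
\sum_{j<N}\|\nabla w_j\|^2\le X^2/S.
\end{equation}
Note that
\begin{equation}\label{eq-sep}
R^2\de_{j+1}\le r_j\le\de_j/R,\quad\text{and hence}\quad L_i\le r_j/R\quad\text{if }b_i>j.
\end{equation}
Put $r_0=\infty$, $r_N=0$ and $u_j=(W_{r_j}-W_{r_{j-1}})u$ for $1\le j\le N$. Then $u=\sum_ju_j$ and, by \eqref{eq-orth},
\begin{equation}\label{eq-uj-sum}
\sum_{j=1}^N\|\nabla u_j\|^2\le X^2.
\end{equation}
From \eqref{eq-heat} and the inequalities $\sqrt\la\,e^{-r^2\la}\le1/r$ and $1-e^{-r^2\la}\le r\sqrt\la$, we also get
\begin{equation}\label{eq-uj}
\|\nabla u_j\|_\infty\lesssim\frac N{r_j}\ \text{ and }\ \|\Delta u_j\|\le\frac X{r_j}\ \text{ if }j<N,\qquad\|u_j\|\le r_{j-1}X\ \text{ if }j>1.
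\end{equation}

\emph{Step}~2. \emph{The correctors.}
For $j<N$, let
\[
c_j(y)=Z_j\nabla u_j(y)\quad\text{and}\quad\psi_j(y)=y\cdot c_j(y).
\]
Put $\psi_N=0$, $\psi=\sum_j\psi_j$, $v_j=u_j+\psi_j$ and $v=u+\psi$. Only the coordinates with $b_i>j$ occur in $\psi_j$, and by \eqref{eq-sep} these coordinates of any $y\in V$ form a vector of length $O(Nr_j/R)$. Therefore
\begin{equation}\label{eq-psi}
\|\psi_j\|_\infty\lesssim\frac{N^2}R\quad\text{and}\quad\|\psi_j\|\lesssim\frac{Nr_j}RX.
\end{equation}
By \eqref{eq-second} and \eqref{eq-uj}, $\sum_i\|\partial_ic_j\|^2\le\kappa^2X^2/r_j^2$, and thus also $\|D_lc_j\|\lesssim X/r_j$ by \eqref{eq-Dl}. We now use the identity
\[
\psi_j(y+z)-\psi_j(y)=z\cdot c_j(y)+(y+z)\cdot(c_j(y+z)-c_j(y))
\]
with $z=m_ie_i$ and with $z=\de_l\at_l$. It shows that, pointwise,
\begin{equation}\label{eq-grad-psi}
|\nabla\psi_j|\le\kappa|\nabla u_j|+\rho_j,\quad\text{where }\|\rho_j\|\lesssim NX/R,
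\end{equation}
and that
\begin{equation}\label{eq-Dl-psi}
\|D_l\psi_j-\at_l\cdot c_j\|\lesssim NX/R.
\end{equation}

\emph{Step}~3. \emph{The energy on the added edges.}
Assume first that $l>j$. By \eqref{eq-Dl}, \eqref{eq-sep}, \eqref{eq-uj} and \eqref{eq-Dl-psi},
\[
\|D_lv_j-\at_l\cdot(\nabla u_j+c_j)\|\lesssim NX/R.
\]
Here $|\at_l-a_l|\le2N/R$. Moreover, $\|\partial_iu_j\|\lesssim L_iX/r_j\le X/R$ whenever $b_i>j$, by \eqref{eq-second}. Up to an error of the same size, we may thus replace $\at_l\cdot(\nabla u_j+c_j)$ by $a_l\cdot(\Pi_j\nabla u_j+Z_j\nabla u_j)$, which vanishes by Proposition~\ref{prop-vectors}\,\ref{v-c}. Hence $\|D_lv_j\|\lesssim NX/R$.

If $l<j$, then \eqref{eq-sep}, \eqref{eq-uj} and \eqref{eq-psi} give the same bound, namely
\[
\|D_lv_j\|\le\frac{2\|v_j\|}{\de_l}\lesssim\frac{Nr_{j-1}}{\de_{j-1}}X\le\frac{NX}R.
\]
Finally, $\|D_lv_l\|\lesssim\|\nabla u_l\|+NX/R$, by \eqref{eq-Dl} and \eqref{eq-grad-psi}. Summing over $j$ yields $\|D_lv\|\lesssim\|\nabla u_l\|+N^2X/R$. In view of \eqref{eq-uj-sum}, there is $C_1$, independent of $N$ and $\omega$, such that
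\begin{equation}\label{eq-added}
\sum_{l=1}^N\|D_lv\|^2\le C_1X^2.
\end{equation}

\emph{Step}~4. \emph{The energy in $G$.}
Let $j<k\le N$. If $k\ge j+2$, then $r_{k-1}\le r_j/R$, and \eqref{eq-L1} and \eqref{eq-uj} show that
\[
\langle|\nabla u_j|,|\nabla u_k|\rangle\le\|\nabla u_j\|_\infty\|\nabla u_k\|_1\lesssim N^2X^2/R.
\]
The same estimate holds with $u_k$ replaced by $u_{j+1}-w_j=(W_{r_{j+1}}-W_{r_j/R})u$. Consequently, by \eqref{eq-band} and \eqref{eq-uj-sum},
\begin{align*}
\biggl\|\sum_j|\nabla u_j|\biggr\|^2&\le\sum_j\|\nabla u_j\|^2+2\sum_{j<N}\|\nabla u_j\|\,\|\nabla w_j\|+O(N^4/R)X^2\\
&\le\bigl(1+2/\sqrt S+O(1/N)\bigr)X^2.
\end{align*}
Together with \eqref{eq-grad-psi}, this gives $\|\nabla\psi\|^2\le(\kappa^2(1+2/\sqrt S)+O(1/N))X^2$. By \eqref{eq-psi}, we have $\zeta:=\|\psi\|_\infty=O(N^{-2})$, and \eqref{eq-charge} shows that $|\langle\Delta u,\psi\rangle|\le2\zeta X^2$. Since
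\[
\|\nabla v\|^2=X^2+2\langle\Delta u,\psi\rangle+\|\nabla\psi\|^2,
\]
we conclude, using also \eqref{eq-added}, that
\[
E_H(v)\le\bigl(1+\kappa^2(1+2/\sqrt S)+C_1\omega+O(1/N)\bigr)X^2.
\]
Now $v\le\zeta$ on $A$ and $v\ge1-\zeta$ on $B$, so that $\capp_H(A,B)\le(1-2\zeta)^{-2}E_H(v)$ by \eqref{eq-level}. All the constants are independent of $A$ and $B$. By \eqref{eq-param}, we obtain \eqref{eq-cap} if $\omega$ is small and $N$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\ref{m-b}]
Let $G\le H$ be the connected networks constructed above, which satisfy \eqref{eq-cap} by Proposition~\ref{prop-cap}. Take $u(y)=y_{i_0}$. Then $0<E_G(u)\le\#V$ and $D_lu=\at_{l,i_0}$ on $V_l$. As $a_{l,i}=0$ for $l<b_i$, we have $\de_l\at_{l,i}\lesssim L_i/R$ for all $i$. Hence $\#V_l\ge(1-O(N/R))\#V\ge\frac12\#V$ for large $N$. Proposition~\ref{prop-vectors}\,\ref{v-b} then gives
\[
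\frac{E_H(u)}{E_G(u)}\ge\frac\omega2\sum_l\at_{l,i_0}^2\ge\frac\omega2\biggl(\sum_la_{l,i_0}^2-O(N/R)\biggr)\gtrsim N^\beta.
\]
By \eqref{eq-size}, for every large $n$ we can choose $N=M^h\gtrsim(\log n)/(\log\log n)^2$ with $\#V\le n$. The ratio is then at least $(\log n)^{\beta-o(1)}$. Since $\beta<\alpha(\La)$ was arbitrary, the proof is complete.
\end{proof}

It remains to join such examples into one infinite network.

\begin{proof}[Proof of Corollary~\ref{cor-infinite}]
Let $\La_0=\frac12(\La+1)$. For $k\ge1$, Theorem~\ref{thm-main}\,\ref{m-b} provides connected networks $G_k\le H_k$ on a finite set $V^k$, satisfying \eqref{eq-cap} with $\La_0$, and a function $u_k$ with $E_{H_k}(u_k)\ge2^kE_{G_k}(u_k)>0$. Multiplying both networks by a constant, and then normalizing $u_k$, we may assume that $\sum_eH_k(e)\le2^{-k}$, that $E_{G_k}(u_k)=2^{-k}$, and that $u_k$ vanishes at some vertex. Identify these vertices to a single point $x_0$, and let $G\le H$ be the resulting networks. The function which equals $u_k$ on each $V^k$ has finite energy in $G$ and infinite energy in $H$.

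To verify \eqref{eq-cap}, let $0\le u\le1$ be $0$ on $A$ and $1$ on $B$, and put $t=u(x_0)$. Fix $k$ and let $F=(A\cup B\cup\{x_0\})\cap V^k$. For $f:F\to\R$, let $q_G(f)$ and $q_H(f)$ be the least energies, in $G_k$ and $H_k$ respectively, of an extension of $f$ to $V^k$. These are quadratic forms and $q:=q_H-q_G\ge0$.

On $F$ we have $u=f_1+f_2$, where $f_1=\min\{u,t\}$ and $f_2=\max\{u-t,0\}$ take at most two values each. The capacity assumption therefore gives $q(f_i)\le(\La_0-1)q_G(f_i)$, $i=1,2$. By \eqref{eq-trunc},
\[
q(u|_F)\le2q(f_1)+2q(f_2)\le2(\La_0-1)E_{G_k}(u),
\]
and so $q_H(u|_F)\le(2\La_0-1)E_{G_k}(u)=\La E_{G_k}(u)$. The minimizing extensions for different $k$ agree at $x_0$. They thus define a function $v$ which is $0$ on $A$ and $1$ on $B$, and satisfies $E_H(v)\le\La E_G(u)$. Taking the infimum over $u$ proves \eqref{eq-cap}.
\end{proof}

\end{document}
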